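\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\TopicName}{}
\newtheorem{Topic}[equation]{\TopicName}
\newenvironment{topic}[1]
  {\renewcommand{\TopicName}{#1}\begin{Topic}}{\end{Topic}}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\SK}{\hat{\mathcal{S}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ihat}{\hat{\mathcal{I}}}
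\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\psb}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Dualizing modules and invertible spectra]
{Dualizing modules\\ and invertible $K(n)$-local spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dwyer, Greenlees and Iyengar showed that invertible $K(n)$-local
spectra are in bijection with Brown-Comenetz dualizing modules for
$L_n\Sph\to K(n)$, and also with those modules over the endomorphism
algebra of Morava $E$-theory which are free of rank one over~$E$. We
derive this from one $\Ext$ calculation over a completed group ring in
characteristic~$p$. The original proof starts from the invertibility of
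the Brown-Comenetz dual of the sphere and from the self-duality of the
$E$-module~$E$. Here these two facts are corollaries, as is the
Gorenstein property of $L_n\Sph\to K(n)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $n\ge1$, and let $K$ be the Morava
$K$-theory $K(n)$. A $K$-local spectrum $X$ can be one-dimensional in
two senses: either $K\otimes X$ or $\Hom(K,X)$ can be a single
suspension of~$K$. The first condition says that $X$ is invertible, and
the second that $X$ represents a duality of Brown-Comenetz type. The
sphere plainly satisfies the first, and its Brown-Comenetz dual the
second. That each also satisfies the other is the qualitative part of
Gross-Hopkins duality \cite{HG}.

Dwyer, Greenlees and Iyengar \cite{DGI} proved that the two conditions
always agree, and that the spectra which satisfy them are classified by
certain modules over the endomorphism algebra of Morava $E$-theory. We
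give a short proof of their theorem. The idea is to begin with an
arbitrary module of this kind and compute the $K$-cohomology of the
spectrum which it determines.

\begin{topic}{Some notation}
We work with $\Sph$-algebras and their modules \cite{EKMM}. For spectra,
$\otimes$ and $\Hom$ are the derived smash product and mapping spectrum.
The objects of the thick subcategory generated by $G$ are said to be
\emph{finitely built} from~$G$, and those of the localizing subcategory
to be \emph{built} from~$G$.

Put $\Sn=L_n\Sph$. Since $L_n$ is smashing \cite[7.5.6]{R}, the
$\Sn$-modules are the $L_n$-local spectra, and $\otimes$ and $\Hom$ over
$\Sn$ agree with those over~$\Sph$. We write $L_K$ for $K$-localization,
$\SK=L_K\Sph$, and $X\hot Y=L_K(X\otimes Y)$. A $K$-local spectrum is
\emph{invertible} if it has an inverse under~$\hot$. Fix any
$\Sph$-algebra structure on~$K$. Every $K$-module is a sum of suspensions
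of~$K$. Its \emph{rank} is the number of summands, and rank one can be
recognized from the homotopy groups alone.

Let $E$ be Morava $E$-theory, a commutative $\Sph$-algebra \cite{GH} with
\[
  E_*=W(k)\psb{u_1,\dots,u_{n-1}}[u^{\pm1}],\qquad
  k=\F_{p^n},\quad |u_i|=0,\quad |u|=2 .
\]
Put $u_0=p$, so that $\mfm=(u_0,\dots,u_{n-1})$ is the maximal ideal
of~$E_0$. The Morava stabilizer group is
$\Gamma=\cO^\times\rtimes\Gal(k/\F_p)$, where $\cO$ is the maximal order
in the central division algebra of invariant $1/n$ over~$\Q_p$. It acts on
$E_0/\mfm=k$ through the Galois group. Finally, $\cE=\End(E)$.
Multiplication gives a map of $\Sph$-algebras $E\to\cE$.
\end{topic}

\begin{topic}{Brown-Comenetz duality}
For an $\Sn$-module $X$, put
\[
  \Cell X=\Hom(K,X)\otimes_{\End(K)}K .
\]
This is built from $K$, and we will see in \S\ref{SCell} that the
evaluation map $\Cell X\to X$ induces an equivalence on $\Hom(K,-)$. Thus
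$\Cell X$ is the $K$-cellular approximation of~$X$. The following terms
are from \cite{DGI}.
\end{topic}

\begin{defn}
An $\Sn$-module $J$ is \emph{effectively constructible} if $\Cell J\to J$
is an equivalence. If moreover $\Hom(K,J)$ has rank one, then $J$ is a
\emph{Brown-Comenetz dualizing module} for $\Sn\to K$. The map $\Sn\to K$
is \emph{Gorenstein} if $\Cell\Sn$ is such a module.
\end{defn}

With $\II$ the ordinary Brown-Comenetz dual of the sphere, the standard
example is $\cI=\Cell\Hom(\Sn,\II)$ (\ref{Example}). We write
$\Ihat=L_K\cI$.

\begin{topic}{The classification}
Call a right $\cE$-module a \emph{line} if its restriction to $E$ is
equivalent to a suspension of~$E$. In other words, a line is a suspension
of $E$ together with an extension to $\cE$ of the right action of~$E$.
Equivalence of lines means equivalence of $\cE$-modules.
\end{topic}

\begin{thm}[Dwyer, Greenlees, Iyengar]\label{Main}
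The equivalence classes of the following objects are in bijection:
\begin{enumerate}
\item invertible $K$-local spectra $X$;
\item Brown-Comenetz dualizing modules $J$ for $\Sn\to K$;
\item lines $M$.
\end{enumerate}
The bijections are given by $J=\Cell X$ and $M=\Hom(E,X)$, and their
inverses by $X=L_KJ$ and $X=L_K(M\otimes_{\cE}E)$.
\end{thm}

\begin{cor}\label{Cor}
The map $\Sn\to K$ is Gorenstein, and $\Ihat$ is invertible. For every
Brown-Comenetz dualizing module $J$, and in particular for $\Cell\Sn$
and~$\cI$, the $E_*$-module $\pi_*(E\hot J)$ is free of rank one. There is
an equivalence of $E$-modules $\Hom(E,\SK)\simeq\Sigma^{-n^2}E$.
\end{cor}

Theorem \ref{Main} is \cite[1.25]{DGI}, with the bijections of
\cite[\S6]{DGI}, and the corollary contains \cite[1.17, 1.18]{DGI}. Both
follow from the next proposition.

\begin{prop}\label{Key}
\textup{(a)} If $M$ is a line, then $K^*(M\otimes_{\cE}E)$ is
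one-dimensional over~$K^*$.

\textup{(b)} If $f$ is a map between lines and $f\otimes_{\cE}E$ is a
$K_*$-equivalence, then $f$ is an equivalence.
\end{prop}

The proof of \ref{Main} goes around the cycle $(2)\to(3)\to(1)\to(2)$. A
dualizing module gives a line, by Nakayama's lemma. A line gives an
invertible spectrum, by \ref{Key}(a). In particular $\Ihat$ is invertible,
so every invertible spectrum is a twist of $\Ihat$ and therefore gives a
dualizing module. Part (b) shows that a line which is carried around the
cycle returns to itself.

\begin{topic}{Relation to earlier work}
The proof in \cite{DGI} rests on two duality theorems: the invertibility of
$\Ihat$, announced in \cite{HG} and proved by Hovey and Strickland
\cite[10.2(e)]{HS}, and Strickland's determination of $\Hom(E,\SK)$
\cite[Prop.~16]{S}. To these it adds two biduality arguments, and a proof,
by twisting with cocycles of~$\Gamma$, that every line is finitely built
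from~$\cE$. None of these five ingredients is needed here. More recently,
Peirce and Williamson \cite[Theorem~D]{PW} have extended the correspondence
between (1) and (2) to tensor-triangulated categories; in their theorem the
Gorenstein condition is a hypothesis.

The closest precedent for \ref{Key} is Strickland's proof of
\cite[Prop.~16]{S}, where Lazard's duality theorem for $\Gamma$ \cite{L}
confines an Adams spectral sequence to one row. We borrow this mechanism.
The difference is that we apply it modulo $\mfm$ and to an arbitrary line,
which is not yet known to come from a spectrum. Modulo $\mfm$ a line
becomes a simple module, so the calculation does not depend on how $\cE$
acts, and no question of continuity arises. The formal arguments of
\S\ref{SCell}, and the functors in \ref{Main}, are due to Dwyer, Greenlees
and Iyengar \cite{DGI0,DGI}. We do not discuss the action of $\Gamma$ on
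$\pi_*(E\hot\Ihat)$ \cite{HG,S}, which plays no part in the classification.
\end{topic}

\begin{topic}{Quoted results}\label{Inputs}
Apart from standard facts about localization and module spectra, we use the
following four results.
\begin{enumerate}
\item[(A)] If $F_0$ is a finite $p$-local spectrum of type~$n$, then
$L_nF_0$ is finitely built from $K$ \cite[8.12]{HS}.
\item[(B)] A $K$-local spectrum $X$ is invertible if and only if $K_*X$, or
equivalently its dual $K^*X$, is one-dimensional \cite[1.3]{HMS}.
\item[(C)] The ring $\pi_*\cE$ is the twisted completed group ring
$E_*\psb\Gamma$. In particular it is concentrated in even degrees, and
multiplication identifies $\pi_0\cE$ with the completed tensor product over
$\Z_p$ of $E_0$ and $\Z_p\psb\Gamma$, taken in either order \cite{H},
\cite[Theorem~12 and its dual]{S}.
\item[(D)] If $U$ is a uniform pro-$p$ group of dimension~$d$, then
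$\F_p\psb U$ is a local ring, complete with respect to the powers of its
augmentation ideal, and its associated graded ring is a polynomial ring in
$d$ variables \cite[\S7.4, Theorem~7.24]{DDMS}.
\end{enumerate}
\end{topic}

\begin{topic}{Organization of the paper}
In \S\ref{SCell} we translate dualizing modules into $K$-local terms.
Section~\ref{SRings} contains the $\Ext$ calculation, and \S\ref{SChrom}
the form of Nakayama's lemma that we need. We prove \ref{Key} in
\S\ref{SLines}, and \ref{Main} and \ref{Cor} in \S\ref{SInv}.
\end{topic}

\section{Cellularity}\label{SCell}

In this section we draw the formal consequences of \ref{Inputs}(A).

Take a finite spectrum of type~$n$, smash it with its Spanier-Whitehead
dual, and let $F$ be the $L_n$-localization of the result. Then
$\Hom(F,Z)\simeq F\otimes Z$ for every $\Sn$-module~$Z$. By (A), $F$ is
finitely built from~$K$. Conversely $F$ builds $K\otimes F$, which is a
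nonzero sum of suspensions of~$K$, and so $F$ builds~$K$. Hence, for an
$\Sn$-module~$Z$,
\begin{equation}\label{Acyclic}
\begin{aligned}
  \Hom(K,Z)\simeq0&\iff\Hom(F,Z)\simeq0\\
   &\iff F\otimes Z\simeq0\iff K\otimes Z\simeq0 .
\end{aligned}
\end{equation}
Thus the maps of $\Sn$-modules inverted by $\Hom(K,-)$, or by $\Hom(F,-)$,
are exactly the $K_*$-equivalences.

\begin{lem}\label{Eval}
Let $G$ be $K$ or~$E$. For every $\Sn$-module $X$, the evaluation map
$\Hom(G,X)\otimes_{\End(G)}G\to X$ is a $K_*$-equivalence.
\end{lem}

\begin{proof}
The composition map
\begin{equation}\label{Compose}
  \Hom(G,X)\otimes_{\End(G)}\Hom(Y,G)\to\Hom(Y,X)
\end{equation}
is an equivalence for $Y=G$, and hence for all $Y$ finitely built from~$G$.
This includes $Y=F$, because $F$ is finitely built from $K$, and $K$ from
$E$ (\ref{Residue}). Since $\Hom(F,-)\simeq F\otimes-$ commutes with the
tensor product, the map \ref{Compose} for $Y=F$ is the result of applying
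$\Hom(F,-)$ to the evaluation map. Now use \ref{Acyclic}.
\end{proof}

Call a $K$-local spectrum $X$ \emph{dualizing} if $\Hom(K,X)$ has rank one.

\begin{prop}\label{CellLocal}
The functors $\Cell$ and $L_K$ give inverse bijections between the
equivalence classes of dualizing $K$-local spectra and those of
Brown-Comenetz dualizing modules for $\Sn\to K$.
\end{prop}

\begin{proof}
For any $\Sn$-module $X$ the maps $\Cell X\to X\to L_KX$ are
$K_*$-equivalences (\ref{Eval}). They are therefore inverted by $L_K$, by
$\Hom(K,-)$, and so also by $\Cell$. This gives $L_K\Cell X\simeq X$ for
$K$-local~$X$, and $\Cell L_KJ\simeq J$ for effectively constructible~$J$.
It also shows that both functors preserve the condition on the rank.

It remains to see that $J=\Cell X$ is effectively constructible. The
cofibre $Z$ of the evaluation map $\Cell J\to J$ is built from $K$ and has
$\Hom(K,Z)\simeq0$. Hence $\Hom(Z,Z)\simeq0$, and $Z\simeq0$.
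\end{proof}

\begin{ex}\label{Example}
We have
\[
  \Hom(K,\Ihat)\simeq\Hom(K,\Hom(\Sn,\II))\simeq\Hom(K,\II),
\]
and the homotopy groups of the last spectrum are the Pontriagin duals of
those of~$K$. So $\Ihat$ is dualizing, and $\cI$ is the corresponding
Brown-Comenetz dualizing module.
\end{ex}

\section{Completed group rings}\label{SRings}

Let $\Omega=k\psb\Gamma$ be the completed group ring, twisted by the action
of $\Gamma$ on~$k$. In this section we prove a well-known form of Lazard's
duality (cf.\ \cite[Prop.~5]{S}). Modules carry no topology, and $\Hom$ and
$\Ext$ have their ordinary algebraic meanings.

\begin{lem}\label{Algebra}
Let $V$ be a right $\Omega$-module with $p^n$ elements. Then
$\Ext^s_\Omega(V,\Omega)$ has $p^n$ elements for $s=n^2$, and vanishes for
all other~$s$.
\end{lem}

\begin{proof}
The subgroup $U=1+p^2\cO$ of $\Gamma$ is open and normal, acts trivially
on~$k$, and is uniform of dimension~$n^2$. Put $\Lambda=k\psb U$. Then
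$\Omega$ is the direct sum of the finitely many pieces $g\Lambda=\Lambda g$,
where $g$ runs over coset representatives for~$U$. Let
$\tau\colon\Omega\to\Lambda$ be the projection. The map
\[
  \Omega\to\Hom_\Lambda(\Omega,\Lambda),\qquad
  \omega\mapsto(x\mapsto\tau(\omega x))
\]
is right $\Omega$-linear. It is bijective, since it is left
$\Lambda$-linear and takes the basis $\{g^{-1}\}$ to the basis dual
to~$\{g\}$. Because $\Omega$ is free over~$\Lambda$, we get
$\Ext^*_\Omega(V,\Omega)\cong\Ext^*_\Lambda(V,\Lambda)$. Now $V$ is
one-dimensional over~$k$, so it is a simple module over the local
ring~$\Lambda$, and must be the residue field~$k$.

By \ref{Inputs}(D), $\gr\Lambda$ is a polynomial ring over $k$ in $n^2$
variables. Since $\Lambda$ is complete, the Koszul resolution of $k$ over
$\gr\Lambda$ lifts, one differential at a time, to a resolution $P$ of $k$
by finitely generated filtered free $\Lambda$-modules. The complete
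filtered complex $\Hom_\Lambda(P,\Lambda)$ has the dual Koszul complex as
its associated graded complex, and the cohomology of the latter is one copy
of~$k$, in degree~$n^2$. The spectral sequence of the filtration therefore
collapses, and $\Ext^*_\Lambda(k,\Lambda)$ is also one copy of $k$ in
degree~$n^2$.
\end{proof}

\section{Chromatic ingredients}\label{SChrom}

Here we compare $K$ with the residue field of~$E$, and use the comparison
to pass from dualizing spectra to lines.

\begin{topic}{The residue field}\label{Residue}
Let $\kappa=E/u_0\otimes_E\dots\otimes_EE/u_{n-1}$, so that
$\pi_*\kappa=k[u^{\pm1}]$. As a spectrum, $\kappa$ is a finite sum of
suspensions of $K$ (see, e.g., \cite[proof of Theorem~12]{S}). In
particular $K$ is finitely built from~$E$. Counting homotopy groups gives
\[
  \kappa\simeq\bigoplus_{i=0}^{p^n-2}(\Sigma^{2i}K)^{\oplus n}.
\]
Say that an $E$-module $N$ has \emph{length one} if the $E_0$-module
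$\pi_0N\oplus\pi_1N$ has length one, that is, has $p^n$ elements. Let $T$
be one of the functors $\Hom(X,-)$, $\Hom(-,X)$ and $X\otimes-$. By the
splitting above, $\pi_0T(\kappa)\oplus\pi_1T(\kappa)$ is the sum of $n$
copies of one full period of $\pi_*T(K)$. Hence
\begin{equation}\label{Count}
  T(K)\text{ has rank one}\iff T(\kappa)\text{ has length one}.
\end{equation}
\end{topic}

The next lemma is standard (cf.\ \cite[8.4]{HS}).

\begin{lem}\label{Nakayama}
A $K$-local $E$-module $M$ is equivalent to a suspension of $E$ if and only
if $M\otimes_E\kappa$ has length one.
\end{lem}

\begin{proof}
Necessity is clear. For the converse, first note that if $N$ is a $K$-local
$E$-module and $u_i$ acts surjectively on $\pi_jN$, then $\pi_jN=0$.
Indeed, the homotopy limit of the tower
$N\xleftarrow{u_i}N\xleftarrow{u_i}\cdots$ is a $K$-local module over the
$K$-acyclic ring $E[u_i^{-1}]$, and so vanishes. By the Milnor sequence the
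inverse limit of the groups $\pi_jN$ vanishes too, and this limit maps
onto~$\pi_jN$.

Put $M_0=M$ and $M_{i+1}=M_i/u_i$, so that $M_n=M\otimes_E\kappa$. If
$\pi_*M_{i+1}$ is even, then $u_i$ acts surjectively on the odd homotopy
of~$M_i$. So $\pi_*M_i$ is even, and $\pi_0M_i\to\pi_0M_{i+1}$ is onto.
After a suspension we may assume that $\pi_*M_n$ is even and
$\pi_0M_n\cong k$. By descending induction, a generator of $\pi_0M_n$ lifts
to $\pi_0M$. The lift defines a map $E\to M$ whose cofibre $C$ has
$C\otimes_E\kappa\simeq0$. The same induction, applied to $C$ and to
$\Sigma C$, shows that $\pi_*C$ is both even and odd. So $C\simeq0$.
\end{proof}

\begin{prop}\label{DualLine}
A $K$-local spectrum $X$ is dualizing if and only if $\Hom(E,X)$ is a line.
\end{prop}

\begin{proof}
The $E$-module $\Hom(E,X)$ is $K$-local, and taking the cofibres of
$u_0,\dots,u_{n-1}$ in turn gives
$\Hom(E,X)\otimes_E\kappa\simeq\Sigma^n\Hom(\kappa,X)$. Apply
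\ref{Nakayama} and \ref{Count}.
\end{proof}

\section{The cohomology of a line}\label{SLines}

In this section we prove \ref{Key}. Put $R=\pi_0\cE$. As $\Z_p\psb\Gamma$
is a product of copies of~$\Z_p$, \ref{Inputs}(C) shows that $R$ is a
product of copies of $E_0$, both as a left and as a right $E_0$-module. So
$u_0,\dots,u_{n-1}$ is a regular sequence on $R$ from either side. Since
$\Gamma$ preserves~$\mfm$, both $\mfm R$ and $R\mfm$ are the closure of
$\mfm[\Gamma]$, and the quotient of $R$ by this ideal is~$\Omega$.

For a line $M$, let $V_j(M)$ be the right $\Omega$-module
$\pi_jM/(\pi_jM)\mfm$. It has $p^n$ elements for one parity of~$j$, and is
zero for the other.

\begin{lem}\label{Calc}
There are isomorphisms, natural in the line~$M$,
\[
  \kappa^{j+n^2}(M\otimes_{\cE}E)\cong\Ext^{n^2}_\Omega(V_j(M),\Omega).
\]
\end{lem}

\begin{proof}
By adjunction,
\[
  \Hom(M\otimes_{\cE}E,\kappa)\simeq\Hom_{\cE}(M,\Hom(E,\kappa)).
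\]
Regularity on the left gives $\pi_*\Hom(E,\kappa)=\pi_*\cE/\mfm\,\pi_*\cE$
as a right $\pi_*\cE$-module; this is even, and equal to $\Omega$ in
degree~$0$. The ring $\pi_*\cE$ is even and has a unit of degree~$2$, so a
graded module over it amounts to a pair of $R$-modules, one for each
parity. The universal coefficient spectral sequence \cite[IV.4.1]{EKMM}
thus takes the form
\[
  \Ext^s_R(\pi_jM,\Omega)\ \Longrightarrow\
  \kappa^{j+s}(M\otimes_{\cE}E).
\]
It is natural in $M$ and conditionally convergent.

Let $P$ be a free resolution of $\pi_jM$ over~$R$. The sequence
$u_0,\dots,u_{n-1}$ acts regularly from the right on each term of $P$, and
also on the free $E_0$-module $\pi_jM$. Dividing by the $u_i$ one at a time
therefore preserves exactness, and $P/P\mfm$ is a free resolution of
$V_j(M)$ over~$\Omega$. Every $R$-linear map from $P$ to $\Omega$ factors
through $P/P\mfm$, so
\[
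  \Ext^s_R(\pi_jM,\Omega)\cong\Ext^s_\Omega(V_j(M),\Omega).
\]
By \ref{Algebra} these groups vanish unless $s=n^2$. The spectral sequence
collapses, hence converges strongly \cite[7.1]{B}, and gives the stated
isomorphism.
\end{proof}

\begin{proof}[Proof of \ref{Key}]
By \ref{Calc} and \ref{Algebra}, $\Hom(M\otimes_{\cE}E,\kappa)$ has length
one. In view of \ref{Count}, this is~(a).

Let $f\colon M\to M'$ be as in (b), and choose $j$ with $V_j(M)\ne0$. The
map $f\otimes_{\cE}E$ induces an isomorphism of nonzero groups on
$\kappa^{j+n^2}$, so $V_j(f)\ne0$ by the naturality in \ref{Calc}. Thus
$\pi_jf$ is a map between free $E_0$-modules of rank one which is nonzero
modulo~$\mfm$, and so is an isomorphism. The homotopy of both lines is
$2$-periodic and vanishes in degree $j+1$, so $f$ is an equivalence.
\end{proof}

\section{Invertible modules}\label{SInv}

The rest of the argument is formal.

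\begin{proof}[Proof of \ref{Main}]
The functor $\Phi X=\Hom(E,X)$, from $K$-local spectra to right
$\cE$-modules, has the left adjoint $\Psi M=L_K(M\otimes_{\cE}E)$. By
\ref{Eval} the counit $\Psi\Phi X\to X$ is always an equivalence. By
\ref{Key}(a) and \ref{Inputs}(B), $\Psi$ takes lines to invertible spectra.

\emph{Dualizing spectra are invertible.} If $X$ is dualizing, then $\Phi X$
is a line (\ref{DualLine}), so $X\simeq\Psi\Phi X$ is invertible. In
particular $\Ihat$ is invertible (\ref{Example}).

\emph{Invertible spectra are dualizing.} If $X$ is invertible, then so is
$Q=X^{-1}\hot\Ihat$. Smashing with $Q$ is an autoequivalence of the
$K$-local category, which takes $X$ to $\Ihat$ and, by \ref{Inputs}(B),
takes $K$ to some $\Sigma^aK$. So $\Hom(K,X)\simeq\Hom(\Sigma^aK,\Ihat)$
has rank one. Together with \ref{CellLocal}, these two steps give the
bijection between (1) and~(2).

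\emph{Every line comes from an invertible spectrum.} By the last step and
\ref{DualLine}, $\Phi$ takes invertible spectra to lines. If $M$ is a line,
the unit $\eta\colon M\to\Phi\Psi M$ is therefore a map between lines. The
map $\Psi\eta$ is a section of the counit, and so is an equivalence. By
\ref{Key}(b), $\eta$ is an equivalence. Thus $\Phi$ and $\Psi$ give inverse
bijections between (1) and~(3).
\end{proof}

\begin{proof}[Proof of \ref{Cor}]
The spectrum $\SK$ is invertible, so $\Cell\Sn\simeq\Cell\SK$ is a
Brown-Comenetz dualizing module. We saw above that $\Ihat$ is invertible.
If $J$ is a Brown-Comenetz dualizing module, then $K\otimes J$ has rank
one. So $(E\hot J)\otimes_E\kappa\simeq\kappa\otimes J$ has length one
(\ref{Count}), and $E\hot J$ is a suspension of $E$ by \ref{Nakayama}.
Finally, $M=\Hom(E,\SK)$ is a line with $\Psi M\simeq\SK$. As
$\kappa^0(\SK)\ne0$, \ref{Calc} shows that $\pi_{-n^2}M\ne0$, and so
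$M\simeq\Sigma^{-n^2}E$ as an $E$-module.
\end{proof}

\begin{rem}
In \cite[6.7]{DGI} the spectrum attached to a line $M$ is written without
the localization. This makes no difference. Since $\SK$ is finitely built
from $E$ \cite[8.9]{HS}, one may take $G=E$ and $Y=\SK$ in \ref{Compose},
and conclude that $\Phi X\otimes_{\cE}E\simeq X$ for every $K$-local~$X$.
Every line has the form $\Phi X$, so $M\otimes_{\cE}E$ is already
$K$-local.
\end{rem}

\end{document}
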